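\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand*{\vrr}{\mathbf{r}}
\newcommand*{\vp}{\mathbf{p}}
\newcommand*{\vA}{\mathbf{A}}
\newcommand*{\vB}{\mathbf{B}}
\newcommand*{\vE}{\mathbf{E}}
\newcommand*{\vF}{\mathbf{F}}
\newcommand*{\vG}{\mathbf{G}}
\newcommand*{\vM}{\mathbf{M}}
\newcommand*{\vN}{\mathbf{N}}
\newcommand*{\vL}{\boldsymbol{\Lambda}}
\newcommand*{\cL}{\mathcal{L}}

\begin{document}

\title{Bounds on the Coupling Strengths of Communication Channels from a Single Scalar Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two domains separated by a spherical surface can support only so many strong communication channels. Kuang, Miller, and Miller showed that, whatever the shapes, the coupling strengths lie below those of a concentric core and shell, which decay exponentially in the channel number in two dimensions and in its square root in three. In this article, we give an elementary proof of their bounds. The decay laws follow from one comparison with an equation with constant coefficients and, for electromagnetic waves, one dimension count. They require no vector spherical waves, no expansion of the dyadic Green's function, and no Bessel-function asymptotics. We recover the original constants and show that both rates are attained. In three dimensions the argument also gains a factor of the channel number, and we prove that this is the exact order.
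\end{abstract}

\maketitle

\section{Introduction}
The singular values of a Green's-function operator measure how strongly waves can connect two volumes through independent channels~\cite{miller2000,miller2019}. Kuang, Miller, and Miller~\cite{kuang} bounded every one of them, for any two domains on opposite sides of a sphere, and identified the slowest possible decay: exponential in two dimensions (2D) and sub-exponential in three (3D). In this article, we derive these results from two observations. First, a scalar wave of high angular order is trapped between two nearly equal powers of the radius. Second, the electric field is computed from three such scalar waves, the Cartesian components of the vector potential, by an operator that annihilates gradients. The first observation fixes the strengths of the channels, and the second fixes their number.

The proof in Ref.~\cite{kuang}, which builds on a 2D study by Piestun and de Sterke~\cite{piestun}, diagonalizes the concentric problem. It expands the dyadic Green's function in vector spherical waves, computes their norms for each polarization, and inserts large-order asymptotics for Bessel and Hankel functions and their derivatives. Explicit wave functions likewise underlie the spectral analysis of scalar inverse-source problems~\cite{griesmaier,karamehmedovic} and recent finite-rank models of electromagnetic radiation and scattering~\cite{kolle,wang}. Bounding singular values by truncation, without diagonalizing, is a classical alternative~\cite{little}, and it yields stretched-exponential decay for general analytically smoothing operators~\cite{koch}. Such general arguments are not designed to give the exact exponent or the prefactor, and we need both.

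The closest precursor of our scalar step is the tunneling picture of Miller, Kuang, and Miller~\cite{tunneling}, who explain the weakness of high-order spherical waves by the centrifugal barrier in their radial equation. We turn that barrier into a two-sided estimate with the standard one-dimensional maximum principle~\cite{protter}. For electromagnetic fields, Refs.~\cite{kuang,tunneling} both rely on the two families of vector multipoles. Our main simplification is to replace these by a splitting of the vector potential, Eq.~\eqref{eq:split} below.

How much of the multipole theory, then, do the decay laws need? We show that scalar spherical harmonics are enough.

\section{Communication channels and low-rank approximation}
Fix a wavenumber $k>0$ and radii $0<a<b<c$. Let the source and receiver domains $V_s$ and $V_r$ be sets of positive measure, one inside the core $r<a$ and the other inside the shell $b<r<c$. In the notation of Ref.~\cite{kuang}, $a=R_{\min}$ and $b=R_{\min}+d$. We write
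\[
\rho=a/b=(1+d/R_{\min})^{-1}.
\]
All function norms are $L^2$ norms, and $\|\cdot\|_R$ is taken over the ball $r<R$. The letter $C$ denotes positive constants that depend only on $k,a,b,c$.

Let $g$ be the outgoing solution of $(-\nabla^2-k^2)g=\delta$, namely $\frac{i}{4}H_0^{(1)}(kr)$ in 2D and $e^{ikr}/4\pi r$ in 3D. As in Ref.~\cite{kuang}, the operator $T$ from $V_s$ to $V_r$ has the scalar kernel $k^2g$ in 2D and the dyadic kernel $\vG=(k^2\mathbf{I}+\nabla\nabla)g$ in 3D. Its singular values $s_1\ge s_2\ge\cdots$, whose squares are the coupling strengths, are the errors of best low-rank approximation~\cite{gohberg}:
\begin{equation}
s_q=\min_{\operatorname{rank}F<q}\|T-F\|.
\label{eq:rank}
\end{equation}
In particular, $s_q\ge\epsilon$ if $\|T\vp\|\ge\epsilon\|\vp\|$ on some $q$-dimensional space, because every such $F$ annihilates a nonzero vector of that space.

Shrinking the domains multiplies $T-F$ on both sides by projections, which raises neither its norm nor the rank of $F$. This proves the known domain monotonicity~\cite{hanson,kuang}:
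\begin{equation}
s_q\le s_q^{\text{(core--shell)}},\qquad q=1,2,\ldots
\label{eq:mono}
\end{equation}
Exchanging source and receiver transposes $T$ and preserves its singular values. In the estimates that follow we may therefore let the sources fill the shell and the receivers fill the core.

\section{Channel-strength bounds}
In this section, we prove that for domains of any shape
\begin{align}
\text{2D:}\quad s_q^2&\le[1+o(1)]\,\frac{k^4a^4}{16n^4}\,\rho^{2n-2},\quad n=\lfloor q/2\rfloor,
\label{eq:main2}\\
\text{3D:}\quad s_q^2&\le\frac{C}{q}\,\rho^{\sqrt{2q}},
\label{eq:main3}
\end{align}
as $q\to\infty$. For the full core and shell, Eq.~\eqref{eq:main2} is an equality and Eq.~\eqref{eq:main3} can be reversed with a different constant. Dividing by the sum rule $S=\sum_qs_q^2$ then gives the bounds of Ref.~\cite{kuang}. The closed forms of the right side of Eq.~\eqref{eq:mono} play no part in the proof; for completeness, we derive them in the Supplementary Material (SM).

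\subsection{A scalar estimate}
Let $K$ be the map $f\mapsto g*f$ from the shell to the core, in dimension $D=2$ or $3$. Let $Y$ run through a real orthonormal basis of spherical harmonics, and let $l$ be the degree of $Y$. Since $g$ is radial, a source $f(r)Y$ produces a field $u(r)Y$, and the map $f\mapsto u$ depends only on $l$~\cite{stein}. In terms of
\begin{gather*}
t=\ln r,\qquad \nu=l+D/2-1,\\
w=r^{D/2-1}u,\qquad \phi=r^{D/2+1}f,
\end{gather*}
the Helmholtz equation reads
\begin{equation}
\cL w\equiv-\frac{d^2w}{dt^2}+(\nu^2-k^2r^2)\,w=\phi .
\label{eq:ode}
\end{equation}
The squared norms of the source and the field are $\int|\phi|^2r^{-2}dt$ and $\int|w|^2r^2dt$.

The source-free radial equation has just one solution regular at the origin, up to scale. Hence $K$ has one singular value $\sigma_l$ for each $Y$. It is nonzero: cut the regular wave off smoothly inside the shell and apply $-\nabla^2-k^2$ to obtain a source that produces it. We claim that
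\begin{equation}
\sigma_l=[1+o(1)]\,\frac{ab}{4\nu^2}\,\rho^{\nu}\qquad\text{as }l\to\infty .
\label{eq:scalar}
\end{equation}

Take $l$ large and put $\mu=\sqrt{\nu^2-k^2c^2}$. For $r\le c$, the coefficient in Eq.~\eqref{eq:ode} lies between the positive constants $\mu^2$ and $\nu^2$. This gives a maximum principle: if a continuous real function $v$ has $\cL v\ge0$, tends to $0$ as $r\to0$, and is nonnegative at $r=c$, then $v\ge0$. Indeed, on a maximal interval where $v<0$, it would be concave in $t$ and tend to zero at both ends, which is impossible.

For a source of unit norm and $\kappa\in\{\mu,\nu\}$, define
\[
W_\kappa(t)=\frac1{2\kappa}\int e^{-\kappa|t-t'|}|\phi(t')|\,dt',\qquad Z=C(r/c)^\mu .
\]
Since $-W_\kappa''+\kappa^2W_\kappa=|\phi|$, we have $\cL W_\mu\ge|\phi|\ge\cL W_\nu$, and also $\cL Z\ge0$. The kernel $g$ is locally square integrable, so by the Cauchy--Schwarz inequality we can choose $C$, independently of $l$ and of the source, with $|w|+W_\nu\le Z$ at $r=c$. All these functions vanish as $r\to0$. Apply the maximum principle to $W_\mu+Z-\operatorname{Re}(e^{i\theta}w)$ for each phase $\theta$ and, when $\phi\ge0$, to $\operatorname{Re}w-W_\nu+Z$. We find
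\begin{equation}
|w|\le W_\mu+Z,\qquad |w|\ge W_\nu-Z\quad\text{if }\phi\ge0 .
\label{eq:trap}
\end{equation}

In the core, $W_\kappa$ is the pure power $r^\kappa/2\kappa$ times the number $\int e^{-\kappa t'}|\phi|\,dt'$. By Cauchy--Schwarz, its field norm there is at most
\[
\frac1{2\kappa}\,\frac{a^{\kappa+1}}{\sqrt{2\kappa+2}}\,
\sqrt{\frac{b^{2-2\kappa}-c^{2-2\kappa}}{2\kappa-2}}
=[1+o(1)]\,\frac{ab}{4\kappa^2}\,\rho^\kappa ,
\]
and this value is attained when $\phi\propto r^{2-\kappa}$ on the shell. The field norm of $Z$ is at most $C\rho^\mu(b/c)^\mu$, which is exponentially smaller. Because $\nu-\mu\to0$, the two bounds in Eq.~\eqref{eq:trap} agree to leading order, and Eq.~\eqref{eq:scalar} follows. The estimate is uniform if the core radius is allowed to vary between $a$ and $b$.

\subsection{Exponential decay in 2D}
In 2D we have $T=k^2K$, with one harmonic of degree $0$ and two of every higher degree. All $\sigma_l$ are positive and $\sigma_{l+1}/\sigma_l\to\rho<1$. For large $n$, the two channels of degree $n$ thus occupy the positions $q=2n$ and $2n+1$. Squaring Eq.~\eqref{eq:scalar} proves Eq.~\eqref{eq:main2}, with equality for the core and shell.

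Let $d_{\max}$ bound the distance between any source point and any receiver point. The function $|H_0^{(1)}(x)|$ decreases for $x>0$~\cite{watson}, and $S$ is the integral of the squared kernel over $V_s\times V_r$. As in Ref.~\cite{kuang}, therefore,
\begin{equation}
S\ge k^4|V_s||V_r|\,|H_0^{(1)}(kd_{\max})|^2/16,
\label{eq:S2}
\end{equation}
and we obtain
\begin{equation}
\frac{s_q^2}{S}\le\frac{[1+o(1)]\,a^4\rho^{2(n-1)}}{n^4|V_s||V_r|\,|H_0^{(1)}(kd_{\max})|^2}.
\end{equation}
This is the asymptotic bound in Eq.~(7) of Ref.~\cite{kuang}, where the channels are labeled by their angular order $n$.

\subsection{Sub-exponential decay in 3D}
In 3D, a source $\vp$ produces the field
\[
\vE=k^2\vA+\nabla\nabla\cdot\vA,\qquad \vA=g*\vp .
\]
Each Cartesian component of $\vA$ is a regular wave, by which we mean a smooth solution of the scalar Helmholtz equation in $r<b$. The regular waves of degree less than $m$ form a space of dimension $\sum_{l<m}(2l+1)=m^2$. We need two standard facts about their derivatives.

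First, a derivative changes the degree by one. A regular wave of degree $l$ is $U(r)P$, with $P$ a homogeneous harmonic polynomial of degree $l$. Its derivative is $U\partial_jP+(U'/r)x_jP$. The polynomials $\partial_jP$ and $x_jP-r^2\partial_jP/(2l+1)$ are harmonic, so only the degrees $l\pm1$ occur.

Second, a regular wave $v$ obeys Caccioppoli's inequality,
\begin{equation}
\|\nabla v\|_R\le(k+1/\delta)\,\|v\|_{R+\delta},\qquad R+\delta<b .
\label{eq:cacc}
\end{equation}
To see this, let $\chi$ fall linearly from $1$ to $0$ between the radii $R$ and $R+\delta$. Integration by parts gives $\int|\nabla(\chi v)|^2=\int(k^2\chi^2+|\nabla\chi|^2)|v|^2$.

We now come to the key step. Let $\vA_{<m}$ and $\vA_{\ge m}$ collect the degrees below $m$ and the remaining degrees, in each Cartesian component separately. For $2\le m\le n$, we truncate the two terms of $\vE$ at different degrees:
\begin{align}
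\vE={}&(k^2+\nabla\nabla\cdot)\vA_{<m}+\nabla\nabla\cdot(\vA_{<n}-\vA_{<m})\nonumber\\
&+k^2\vA_{\ge m}+\nabla\nabla\cdot\vA_{\ge n}.
\label{eq:split}
\end{align}

\emph{The first line has low rank.} The potentials $\vA_{<m}$ lie in a space of dimension $3m^2$. That space contains the gradients of the regular waves $v$ of degree less than $m-1$. These gradients span $(m-1)^2$ dimensions, since no nonzero constant is a wave, and they produce no field:
\[
(k^2+\nabla\nabla\cdot)\nabla v=\nabla(k^2+\nabla^2)v=0 .
\]
The first term therefore has rank at most $3m^2-(m-1)^2$. The second term is the gradient of a single scalar wave with degrees from $m-1$ to $n$, so its rank is at most $(n+1)^2-(m-1)^2$. The sum of the two ranks is less than $(m+2)^2+(n+1)^2$.

\emph{The second line is small.} Equation~\eqref{eq:scalar} gives $\|\vA_{\ge m}\|_a\le Cm^{-2}\rho^m\|\vp\|$. For large $n$, we use Eq.~\eqref{eq:cacc} twice with $\delta=a/n$, and then Eq.~\eqref{eq:scalar} for the slightly enlarged core:
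\begin{align*}
\|\nabla\nabla\cdot\vA_{\ge n}\|_a&\le Cn^2\|\vA_{\ge n}\|_{a(1+2/n)}\\
&\le C(1+2/n)^n\rho^n\|\vp\|\le C\rho^n\|\vp\| .
\end{align*}

By Eq.~\eqref{eq:rank}, these two statements imply
\begin{equation}
s_q\le C\,(m^{-2}\rho^m+\rho^n)\quad\text{if }q\ge(m+2)^2+(n+1)^2 .
\label{eq:two}
\end{equation}
It remains to balance the two terms. Put $N=\sqrt{q/2}$, define $\tau$ by $\rho^\tau=1/N$, and choose
\[
m=\lfloor N-\tau\rfloor-3,\qquad n=\lfloor N+\tau\rfloor-2 .
\]
Since $\tau=O(\ln N)$, for large $q$ we have
\[
(m+2)^2+(n+1)^2\le2(N-1)^2+2\tau^2\le q .
\]
Both terms in Eq.~\eqref{eq:two} are then at most $C\rho^N/N$, and squaring proves Eq.~\eqref{eq:main3}.

To normalize, note that at a separation $R=\xi/k$ the matrix $\vG/(k^2g)$ has the transverse eigenvalue $1+i/\xi-1/\xi^2$ twice and the longitudinal eigenvalue $2/\xi^2-2i/\xi$ once. Their squared moduli sum to $2+2/\xi^2+6/\xi^4\ge2$. Hence, as in Ref.~\cite{kuang},
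\begin{equation}
S\ge\frac{k^4|V_s||V_r|}{8\pi^2d_{\max}^2}.
\label{eq:S3}
\end{equation}
The factor $C/q$ in Eq.~\eqref{eq:main3} is eventually smaller than $\rho/4$. For all $q$ beyond a threshold that does not depend on the shapes, it follows that
\begin{equation}
\frac{s_q^2}{S}\le\frac{2\pi^2d_{\max}^2}{k^4|V_s||V_r|\,(1+d/R_{\min})^{\sqrt{2q}+1}} .
\end{equation}
This is Eq.~(12) of Ref.~\cite{kuang}, with the same constant.

\subsection{Sources that attain the 3D bound}
\label{sec:lower}
The same scalar estimate shows that Eq.~\eqref{eq:main3} is sharp. The components of $\vL=\vrr\times\nabla$ generate rotations, so they commute with convolution by $g$. We also have $\vL^2Y=-l(l+1)Y$ and $\vL\cdot\vF=\vrr\cdot\nabla\times\vF$. In the core, where $\vE=\nabla\times\nabla\times\vA$, this gives the relations of Bouwkamp and Casimir~\cite{bouwkamp}:
\begin{equation}
\vL\cdot\vE=k^2g*(\vL\cdot\vp),\qquad
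\vrr\cdot\vE=g*(\vL\cdot\nabla\times\vp),
\label{eq:BC}
\end{equation}
with the derivatives of $\vp$ taken as distributions.

Consider the sources $\vp=\vL\psi+\vrr\eta$, where $\psi$ and $\eta$ are combinations of the right singular vectors of $K$ with degrees $1,\ldots,m$ and $1,\ldots,n$, respectively. The two parts are orthogonal, and these sources span $m(m+2)+n(n+2)$ dimensions.

The part $\vL\psi$ has no divergence and produces the field $k^2\vL K\psi$. Since $\nabla\times(\vrr\eta)=-\vL\eta$, Eq.~\eqref{eq:BC} shows that the field $\vE'$ of $\vrr\eta$ has $\vL\cdot\vE'=0$ and $\vrr\cdot\vE'=-\vL^2K\eta$. Integrating by parts on each sphere, the first of these identities makes the two fields orthogonal. Therefore
\begin{align*}
\|T\vp\|_a^2&\ge k^4\|\vL K\psi\|_a^2+a^{-2}\|\vL^2K\eta\|_a^2\\
&\ge C^{-1}\left(m^{-4}\rho^{2m}\|\vL\psi\|^2+\rho^{2n}\|\vrr\eta\|^2\right),
\end{align*}
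where we used $\sigma_l\ge C^{-1}l^{-2}\rho^l$ for all $l\ge1$. With $m=\lceil N-\tau\rceil$ and $n=\lceil N+\tau\rceil$, the dimension is at least $2N^2=q$, and both coefficients are at least $C^{-1}\rho^{2N}/N^2$. We conclude that
\begin{equation}
\big[s_q^{\text{(core--shell)}}\big]^2\ge\frac{1}{Cq}\,\rho^{\sqrt{2q}} .
\end{equation}
In particular, no shape-independent bound in 3D can decay exponentially in $q$.

\section{Bounds on channel numbers and information capacities}
Dividing Eq.~\eqref{eq:mono}, squared, by Eq.~\eqref{eq:S2} or Eq.~\eqref{eq:S3} bounds the relative strength of every channel. These are Eqs.~(6) and (11) of Ref.~\cite{kuang}, and they limit the number of channels above any threshold. Explicitly, Eq.~\eqref{eq:main3} holds for all $q\ge1$ once $C$ is enlarged, so a 3D channel can carry a fraction $\epsilon$ of the sum rule only if
\begin{equation}
q\le\frac12\left[\frac{\ln[C/(\epsilon S)]}{\ln(1/\rho)}\right]^2 .
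\end{equation}
Similarly, for any input powers $P_q$, each term of the capacity $\sum_q\log_2(1+P_qs_q^2/P_{\rm noise})$ increases with $s_q$. By Eq.~\eqref{eq:mono}, the core and shell thus bound the capacity for any number of channels and any power allocation, which is Eq.~(15) of Ref.~\cite{kuang}.

\section{Extensions}
The core need not be solid. Replacing it by a layer $a_0<r<a$ multiplies the field norm of $W_\kappa$ by $[1-(a_0/a)^{2\kappa+2}]^{1/2}\to1$ and leaves every $\sigma_l$ positive. The argument of Sec.~\ref{sec:lower} is unchanged. Two concentric shells of any fixed thicknesses therefore attain the optimal rates, as the computations of Ref.~\cite{kuang} indicated.

Our decay estimates, like the original ones, concern many channels at a fixed frequency and geometry. The comparison in Eq.~\eqref{eq:trap} starts only when $\nu>kc$, and we have not tracked how $C$ grows with $k$. It does not address the heuristic count of $2k^2a^2$ well-coupled channels in a large sphere~\cite{kuang,tunneling}. In that regime one uses Eq.~\eqref{eq:mono} with the exact values given below.

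\section*{Supplementary Material: closed forms of the core--shell strengths}
Here we identify the right side of Eq.~\eqref{eq:mono} with the integrals used in Ref.~\cite{kuang}. The calculation is classical~\cite{bouwkamp}, and none of the preceding proofs depends on it.

The radial Green's function is the product of the regular and outgoing solutions, normalized by their Wronskian. For $r<r'$ it equals $\frac{i\pi}{2}J_l(kr)H_l^{(1)}(kr')$ in 2D and $ikj_l(kr)h_l^{(1)}(kr')$ in 3D. The 2D strengths are thus
\begin{equation}
k^4\sigma_l^2=\frac{\pi^2k^4}{4}\int_0^aJ_l(kr)^2\,r\,dr\int_b^c|H_l^{(1)}(kr)|^2\,r\,dr .
\end{equation}
This is Eq.~(4) of Ref.~\cite{kuang}, with its printed prefactor $\pi^2k^2$ corrected to the value consistent with its Eqs.~(3) and (7).

In 3D, write $j=j_l(kr)$ and $h=h_l^{(1)}(kr)$. For $z\in\{j,h\}$, $l\ge1$, and $\gamma=\sqrt{l(l+1)}$, define
\begin{align*}
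\vM_z&=\gamma^{-1}z\,\vL Y,\\
\vN_z&=\frac{\nabla\times\vM_z}{k}
=-\frac{\gamma z\,Y\hat{\vrr}+\gamma^{-1}\partial_r(rz)\,r\nabla Y}{kr}.
\end{align*}
These fields solve $\nabla\times\nabla\times\vF=k^2\vF$. For fixed $z$ they are mutually orthogonal on each sphere, because the fields $Y\hat{\vrr}$, $r\nabla Y/\gamma$, and $\vL Y/\gamma$ are orthonormal. Inserting the radial Green's function in Eq.~\eqref{eq:BC} and integrating by parts shows that the $Y$ components of $\vL\cdot\vE$ and $\vrr\cdot\vE$ are
\[
-ik^3\gamma j\int\vp\cdot\vM_h\qquad\text{and}\qquad
-ik^2\gamma j\int\vp\cdot\vN_h ,
\]
and that both vanish for $l=0$. For $\vM_j$ the same two scalars are $(-\gamma jY,\,0)$, and for $\vN_j$ they are $(0,\,-\gamma jY/k)$.

The two scalars determine a Maxwell field in the core. Suppose both vanish, and set $\vB=\nabla\times\vE/k$. The identity $\partial_r(r\vF)=\nabla(\vrr\cdot\vF)-\vrr\times(\nabla\times\vF)$ gives
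\[
\partial_r(r\vE)=-k\hat{\vrr}\times r\vB,\qquad
\partial_r(r\vB)=-k\hat{\vrr}\times r\vE .
\]
Along each ray this is a linear system with zero initial data, so $\vE=0$.

It follows that $T$ sends $\vM_h^*$ to $ik^3\|\vM_h\|^2\vM_j$ and $\vN_h^*$ to $ik^3\|\vN_h\|^2\vN_j$, with the norms taken over the shell. It annihilates every source orthogonal to all the $\vM_h^*$ and $\vN_h^*$. The nonzero strengths, each of multiplicity $2l+1$, are therefore
\begin{align}
s_{l,1}^2&=k^6\int_0^a j^2r^2\,dr\int_b^c|h|^2r^2\,dr,\\
s_{l,2}^2&=k^2\int_0^a\left(\gamma^2j^2+|\partial_r(rj)|^2\right)dr\nonumber\\
&\qquad\times\int_b^c\left(\gamma^2|h|^2+|\partial_r(rh)|^2\right)dr,
\end{align}
in agreement with Eq.~(9) of Ref.~\cite{kuang} and its supplement.

\begin{thebibliography}{99}
\bibitem{miller2000} D. A. B. Miller, Communicating with waves between volumes: evaluating orthogonal spatial channels and limits on coupling strengths, Appl. Opt. \textbf{39}, 1681 (2000).
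\bibitem{miller2019} D. A. B. Miller, Waves, modes, communications, and optics: a tutorial, Adv. Opt. Photon. \textbf{11}, 679 (2019).
\bibitem{kuang} Z. Kuang, D. A. B. Miller, and O. D. Miller, Bounds on the coupling strengths of communication channels and their information capacities, arXiv:2205.05150 (2022); IEEE Trans. Antennas Propag. \textbf{73}, 3959 (2025). Equation numbers refer to the arXiv version.
\bibitem{piestun} R. Piestun and C. M. de Sterke, Fundamental limit for two-dimensional passive devices, Opt. Lett. \textbf{34}, 779 (2009).
\bibitem{griesmaier} R. Griesmaier and J. Sylvester, Uncertainty principles for inverse source problems, far field splitting and data completion, arXiv:1607.05678 (2016).
\bibitem{karamehmedovic} M. Karamehmedovi\'c, Explicit tight bounds on the stably recoverable information for the inverse source problem, arXiv:1803.05008 (2018).
\bibitem{kolle} T. K\"olle, A. Stutz-Tirri, and C. Studer, On the complexity of electromagnetic far-field modeling, arXiv:2601.05674 (2026).
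\bibitem{wang} Z. Wang \emph{et al.}, Finite-modal realization and operator-norm convergence of a source-to-observation electromagnetic scattering Green operator, arXiv:2609.08229 (2026).
\bibitem{little} G. Little and J. B. Reade, Eigenvalues of analytic kernels, SIAM J. Math. Anal. \textbf{15}, 133 (1984).
\bibitem{koch} H. Koch, A. R\"uland, and M. Salo, On instability mechanisms for inverse problems, Ars Inveniendi Analytica, Paper No.~7 (2021).
\bibitem{tunneling} D. A. B. Miller, Z. Kuang, and O. D. Miller, Tunneling escape of waves, arXiv:2311.02744 (2023).
\bibitem{protter} M. H. Protter and H. F. Weinberger, \emph{Maximum Principles in Differential Equations} (Prentice-Hall, 1967), Chap.~1.
\bibitem{gohberg} I. C. Gohberg and M. G. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators} (American Mathematical Society, 1969), Chap.~II, Sec.~2.
\bibitem{hanson} G. W. Hanson and A. B. Yakovlev, \emph{Operator Theory for Electromagnetics} (Springer, 2002).
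\bibitem{stein} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces} (Princeton University Press, 1971), Chap.~IV.
\bibitem{watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Secs.~13.73 and 13.74.
\bibitem{bouwkamp} C. J. Bouwkamp and H. B. G. Casimir, On multipole expansions in the theory of electromagnetic radiation, Physica \textbf{20}, 539 (1954).
\end{thebibliography}

\end{document}
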